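# Trace Metrics via Largest Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldan, Bonchi, Kerstan and König obtain trace metrics for coalgebras by lifting a monad, a distributive law and a final coalgebra from sets to pseudometric spaces. We give a short, self-contained proof of their result, including its instances for nondeterministic and probabilistic automata. The proof uses the fact that the Wasserstein distance and the distance on the final coalgebra are each the largest distance obeying certain upper bounds. It needs no compositionality theorems, optimal couplings, multifunctors or transfinite induction. The distributive laws of both kinds of automata are handled by the same three-line calculation.

**Keywords:** trace metric, Wasserstein lifting, distributive law, coalgebra

## 1 Introduction

Two probabilistic automata whose weights differ slightly will rarely give the same value to every word. For such systems it is more informative to measure how far apart the traces are than to test them for equality.

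Coalgebra [Rut00] offers a uniform way of doing so. A system is a map $X\to FTX$, where the functor $F$ describes what is observed and the monad $T$ describes the branching to be hidden. A distributive law $\lambda\colon TF\Rightarrow FT$ turns it into a deterministic system $TX\to FTX$. The map from $TX$ to the final $F$-coalgebra then gives the trace semantics [SBBR13, JSS15].

The main result of Baldan, Bonchi, Kerstan and König [BBKK15, Sections 4 and 5] is that this construction can be carried out in pseudometric spaces. It has three parts, which we collect in Theorem 14.

1. The monad and the law lift along the Wasserstein lifting, given three inequalities between evaluation functions and two compositionality hypotheses.
2. They lift for nondeterministic and for probabilistic automata. The probabilistic case is not an instance of the first part.
3. The final coalgebra then lifts to the Eilenberg-Moore category of the lifted monad, and it defines a trace pseudometric.

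The original proof and its journal version [BBKK18] first develop a theory of compositionality, which compares the lifting of a composite functor with the composite of the liftings. Later treatments [BKP18, DGK+24] also rely on such comparisons. In [BBKK15] most of the work goes into this theory, its verification for the examples, and a separate computation with couplings for probabilistic automata.

In this paper we show that this work can be avoided. To prove a map nonexpansive, one needs an upper bound for the distance in its codomain and a test for the distance in its domain. The Wasserstein distance supplies both. The upper bounds can be nested, so the lifting of $FT$ never occurs. For automata it suffices to apply the test to the outer functor $T$, so the liftings of $TF$ and $TT$ do not occur either. The law is then nonexpansive because two maxima, or two finite sums, can be interchanged. Finally, we obtain the distance on the final coalgebra as a single supremum.

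Section 2 fixes the definitions and the two running examples. Section 3 states the two rules on which the proof rests. Section 4 applies them to monads and distributive laws, and Section 5 derives the trace metrics. Section 6 compares the proof with earlier ones. All proofs are in Appendix P, and none uses a result of [BBKK15].

## 2 Preliminaries

Fix $\top\in(0,\infty]$. A *distance* on a set $X$ is any function $d\colon X^2\to[0,\top]$. It is a *pseudometric* if it vanishes on the diagonal, is symmetric and satisfies the triangle inequality. The Euclidean metric $d_e$ on $[0,\top]$ is determined, also at $\infty$, by
$$d_e(u,v)\le w\iff u\le v+w\ \text{ and }\ v\le u+w .$$
We put $\inf\emptyset=\top$ and $\max\emptyset=0$, order functions pointwise, and write $\pi_i$ for product projections. We often omit $\circ$ and the indices of natural transformations.

For $p,q\colon Z\to X$, the expression $d(p,q)$ denotes the function $z\mapsto d(p(z),q(z))$. A map $f\colon(X,d)\to(Y,e)$ between sets with distances is *nonexpansive* if $e(f\pi_1,f\pi_2)\le d$, and an *isometry* if equality holds. Pseudometric spaces and nonexpansive maps form the category $\mathbf{PMet}$. The next three definitions are those of [BBKK14, BBKK15].

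**Definition 1 (Lifting).** A *lifting* of $F\colon\mathbf{Set}\to\mathbf{Set}$ is an endofunctor $\overline F$ on $\mathbf{PMet}$ of the form $\overline F(X,d)=(FX,d^F)$, $\overline Ff=Ff$.

**Definition 2 (Evaluation Function & Wasserstein Distance).** An *evaluation function* for $F$ is a map $ev_F\colon F[0,\top]\to[0,\top]$. For $f\colon Z\to[0,\top]$ put $\widetilde Ff=ev_F\circ Ff$. A *coupling* of $s,t\in FX$ is an element $\gamma\in F(X^2)$ with $F\pi_1(\gamma)=s$ and $F\pi_2(\gamma)=t$. The *Wasserstein distance* induced by a distance $d$ on $X$ is
$$d^{\downarrow F}(s,t)=\inf\{\widetilde Fd(\gamma)\mid\gamma\text{ is a coupling of }s,t\}.$$

We use $ev_{\mathrm{Id}}=\mathrm{id}$ and $ev_{GH}=ev_G\circ G\,ev_H$. Thus $d^{\downarrow\mathrm{Id}}=d$, and functoriality gives
$$\widetilde F(fg)=\widetilde Ff\circ Fg,\qquad \widetilde G(\widetilde Hf)=ev_{GH}\circ GHf. \tag{1}$$
*Compositionality holds for $GH$* if $(d^{\downarrow H})^{\downarrow G}=d^{\downarrow GH}$ for all pseudometrics $d$.

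**Definition 3 (Well-Behaved).** The function $ev_F$ is *well-behaved* if the following hold for all $f,g\colon Z\to[0,\top]$.

- **W1.** If $f\le g$, then $\widetilde Ff\le\widetilde Fg$.
- **W2.** $d_e(\widetilde Ff,\widetilde Fg)\le\widetilde F(d_e(f,g))$.
- **W3.** $ev_F^{-1}[\{0\}]=Fi[F\{0\}]$, where $i\colon\{0\}\to[0,\top]$ is the inclusion.

In [BBKK15], W2 is stated for the two projections of $[0,\top]^2$. Precomposing with $F\langle f,g\rangle$ shows that this is equivalent to the form above. We call $F$ *admissible* if it preserves weak pullbacks and is equipped with a well-behaved evaluation function.

**Example 4 (Finite Sets and Distributions).** The finite powerset monad $\mathcal P_{\mathrm{fin}}$ is admissible with $ev=\max$. So is the monad $\mathcal D$ of finitely supported probability distributions, with the expected value. Both functors are well known to preserve weak pullbacks. W1 and W3 are immediate, and W2 holds because maximum and expected value are monotone and subadditive.

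Let $(T,\eta,\mu)$ be a monad on some category. An *Eilenberg-Moore algebra* is an arrow $\alpha\colon TY\to Y$ with $\alpha\eta=\mathrm{id}$ and $\alpha\mu=\alpha\circ T\alpha$. These algebras form the category $\mathcal{EM}(T)$. An *$\mathcal{EM}$-law* is a natural transformation $\lambda\colon TF\Rightarrow FT$ with
$$\lambda\circ\eta F=F\eta,\qquad \lambda\circ\mu F=F\mu\circ\lambda T\circ T\lambda. \tag{2}$$
It induces the functor $\widehat F(Y,\alpha)=(FY,F\alpha\circ\lambda)$ on $\mathcal{EM}(T)$. The *determinization* of $k\colon X\to FTX$ is $k^\sharp=F\mu\circ\lambda\circ Tk\colon TX\to FTX$.

**Example 5 (Automata).** Let $A$ be a finite nonempty alphabet and $B\subseteq[0,\top]$. The *machine functor* $FX=B\times X^A$ has projections $o\colon FX\to B$ and $n_a\colon FX\to X$ for $a\in A$. We consider two settings.

- **(N)** *Nondeterministic automata.* Here $T=\mathcal P_{\mathrm{fin}}$, $\top=1$, $B=\{0,1\}$, $0<c\le1$, and
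$$\Phi(u,(u_a)_a)=\max\{u,\ c\cdot\max_a u_a\}.$$
- **(P)** *Probabilistic automata.* Here $T=\mathcal D$, $B=[0,\top]$, $0<c_1,c_2<\infty$, and
$$\Phi(u,(u_a)_a)=c_1u+\frac{c_2}{|A|}\sum_a u_a.$$
Either $\top=1$ and $c_1+c_2\le1$, or $\top=\infty$.

In both settings the standard $\mathcal{EM}$-law [SBBR13] is given by
$$o\circ\lambda=\widetilde To,\qquad n_a\circ\lambda=Tn_a, \tag{3}$$
and the distance that [BBKK15] puts on $FX$ is
$$d^F=\Phi\big(d_e(o\pi_1,o\pi_2),\ (d(n_a\pi_1,n_a\pi_2))_a\big). \tag{4}$$
Formula (4) defines a lifting, since $\Phi$ is monotone, is subadditive and vanishes at $0$.

## 3 Two Rules for the Wasserstein Lifting

The Wasserstein distance is the largest distance $e$ on $FX$ with $e(F\pi_1,F\pi_2)\le\widetilde Fd$. We use this fact in the following form.

**Lemma 6 (Bound & Test).** *Let $F$ have an evaluation function, and let $d$ be a distance on $X$.*

**(Bound)** *If W1 holds, then for all $p,q\colon Z\to X$ and $r\colon Z\to[0,\top]$,*
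$$d(p,q)\le r\quad\Longrightarrow\quad d^{\downarrow F}(Fp,Fq)\le\widetilde Fr.$$

**(Test)** *Let $e$ be a distance on $Y$. A map $h\colon(FX,d^{\downarrow F})\to(Y,e)$ is nonexpansive if*
$$e(h\circ F\pi_1,\ h\circ F\pi_2)\le\widetilde Fd.$$

The conclusion of (Bound) has the same shape as its premise, so the rule can be applied to one functor after another. Neither rule asks for a pseudometric. This is why we never have to show that a composite functor is admissible.

The next fact is presupposed by the statement of the main theorem. We reprove it to keep the paper self-contained.

**Proposition 7 (Wasserstein Lifting [BBKK14]).** *If $F$ is admissible, then $(X,d)\mapsto(FX,d^{\downarrow F})$ is a lifting of $F$.*

From now on $\overline T$ always denotes the Wasserstein lifting of $T$.

## 4 Lifting of Monads and Distributive Laws

The unit, the multiplication and the law are all covered by one statement, whose codomain already carries the iterated lifting.

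**Proposition 8 (Transformations into a Composite).** *Let $K,G,H$ be functors with evaluation functions, where $G$ and $H$ satisfy W1. Let $\sigma\colon K\Rightarrow GH$ be natural, with $ev_{GH}\circ\sigma\le ev_K$. Then for every distance $d$ on $X$ the map*
$$\sigma_X\colon(KX,d^{\downarrow K})\to\big(GHX,(d^{\downarrow H})^{\downarrow G}\big)$$
*is nonexpansive.*

**Corollary 9 (Monads and $\mathcal{EM}$-laws).** *Let $T$ and $F$ be admissible and carry their Wasserstein liftings. Let $(T,\eta,\mu)$ be a monad and $\lambda\colon TF\Rightarrow FT$ an $\mathcal{EM}$-law.*

1. *If $ev_T\circ\eta\le\mathrm{id}$, then $\eta$ is nonexpansive. In case of equality it is an isometry.*
2. *If $ev_T\circ\mu\le ev_{TT}$ and compositionality holds for $TT$, then $\mu\colon\overline T\,\overline T\Rightarrow\overline T$ is nonexpansive.*
3. *If $ev_{FT}\circ\lambda\le ev_{TF}$ and compositionality holds for $TF$, then $\lambda\colon\overline T\,\overline F\Rightarrow\overline F\,\overline T$ is nonexpansive.*

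These are the hypotheses of [BBKK15]. Compositionality serves only to identify the distance on the domain, but in this generality it cannot be omitted.

**Example 10.** Take $T$, $F$ and $\lambda$ as in (P), with $\top=1$. Replace (4) by the Wasserstein lifting for $ev_F(b,s)=|A|^{-1}\sum_a s(a)$. Then $F$ is admissible and $ev_{FT}\circ\lambda=ev_{TF}$. For a singleton $X$, distinct points of $FX\cong[0,1]$ have no coupling and hence distance $1$. So $\delta_0$ and $\frac12\delta_0+\frac12\delta_1$ have distance $\frac12$, whereas their images under $\lambda$ have distance $1$.

For the automata of Example 5 we do not verify compositionality at all. We apply (Test) to the outer $T$ and read off the components of $\lambda$ from (3). Condition W2 bounds the output, (Bound) bounds the successors, and $\Phi$ commutes with $\widetilde T$. For $\mu$, the same test reduces to the familiar convexity of transport costs.

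**Proposition 11 (Automata).** *In (N) and (P), with the lifting (4), the unit $\eta$ is an isometry and $\mu$ and $\lambda$ are nonexpansive.*

**Remark 12.** Section 4 of [BBKK15] also contains statements about the Kantorovich distance $\sup_f d_e(\widetilde Ff(s),\widetilde Ff(t))$, where $f$ ranges over the nonexpansive maps into $[0,\top]$. They are not needed for the main result. Moreover, the Kantorovich analogue of Corollary 9.1 stated there fails in its inequality form. Take $T=\mathrm{Id}$, $\top=1$ and $ev_T(u)=u^2\le u$. For two points at distance $\frac12$, the function with values $\frac12$ and $1$ shows that the lifted distance is at least $\frac34$.

## 5 Trace Metrics from the Final Coalgebra

### 5.1 The Lifted Determinization

Let $\overline F$ be any lifting of a functor $F$ with a final coalgebra $\kappa\colon\Omega\to F\Omega$. Every $F$-coalgebra has a unique morphism $[\![-]\!]$ to $\kappa$, its *behavior map*. Call a pseudometric $e$ on $\Omega$ *sound* if the behavior map of every $\overline F$-coalgebra is nonexpansive into $(\Omega,e)$. Define
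$$d_\Omega=\sup\{e\mid e\text{ is sound}\},\qquad \Psi(e)=e^F(\kappa\pi_1,\kappa\pi_2).$$

**Proposition 13 (Final Coalgebra).** *The triple $(\Omega,d_\Omega,\kappa)$ is a final $\overline F$-coalgebra. The map $\Psi$ on pseudometrics is monotone, and $d_\Omega$ is its least fixed point.*

Being the least fixed point, $d_\Omega$ is the pseudometric that [BBKK14, BBKK15] construct by transfinite iteration. We can now state the main result of [BBKK15] in one place.

**Theorem 14 (Trace Metrics).** *Let $(T,\eta,\mu)$ be a monad on $\mathbf{Set}$ and $\lambda\colon TF\Rightarrow FT$ an $\mathcal{EM}$-law. Assume one of the following.*

- *$T$ and $F$ are admissible, $\overline F$ is the Wasserstein lifting, compositionality holds for $TT$ and $TF$, and*
$$ev_T\circ\eta\le\mathrm{id},\qquad ev_T\circ\mu\le ev_{TT},\qquad ev_{FT}\circ\lambda\le ev_{TF}.$$
- *$T$, $\overline F$ and $\lambda$ are as in (N) or (P).*

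*Then the following hold, where items 2 and 3 assume a final $F$-coalgebra $(\Omega,\kappa)$.*

1. *$(\overline T,\eta,\mu)$ is a monad on $\mathbf{PMet}$ and $\lambda\colon\overline T\,\overline F\Rightarrow\overline F\,\overline T$ is an $\mathcal{EM}$-law. Hence $\overline F$ induces a functor $\widehat{\overline F}$ on $\mathcal{EM}(\overline T)$.*
2. *The space $(\Omega,d_\Omega)$ carries a $\overline T$-algebra structure for which $\kappa$ is a final $\widehat{\overline F}$-coalgebra.*
3. *Let $k\colon X\to FTX$ be any map, and give distinct points of $X$ distance $\top$. Then $k^\sharp$ is an $\widehat{\overline F}$-coalgebra on the free algebra $\overline TX$, and its behavior map is its unique morphism to the final one. This yields the* trace pseudometric
$$td(x,y)=d_\Omega\big([\![\eta(x)]\!],[\![\eta(y)]\!]\big).$$

### 5.2 Trace Distances for Automata

The final coalgebra of the machine functor is $\Omega=B^{A^*}$, where $f\in\Omega$ has output $f(\varepsilon)$ and $a$-successor $w\mapsto f(aw)$. The function $[\![\eta(x)]\!]$ is the language, or weighted language, of the state $x$.

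**Example 15 (Distances on Languages).** In (N) we obtain
$$d_\Omega(f,g)=\sup_{w\in A^*}c^{|w|}\,d_e(f(w),g(w)).$$
For $f\ne g$ this is $c^n$, where $n$ is the length of a shortest word that distinguishes the two languages. In (P) we obtain
$$d_\Omega(f,g)=c_1\sum_{w\in A^*}\Big(\frac{c_2}{|A|}\Big)^{|w|}d_e(f(w),g(w)).$$
For $\top=\infty$, $c_1=\frac12$ and $c_2=|A|$ this is the total variation distance. These are the trace distances of [BBKK15].

## 6 Conclusion, Related and Future Work

The theorem and its two applications are due to Baldan, Bonchi, Kerstan and König. Our contribution is the shorter route to them, summarized below.

| Step | In [BBKK15] | Here |
|---|---|---|
| Composite functors | Well-behavedness, via the Kantorovich lifting and pasting of weak pullbacks | Not needed |
| Compositionality | A criterion using optimal couplings, a linear program for $\mathcal D$, and two case analyses for $\mathcal P_{\mathrm{fin}}$ | Never verified; one convexity inequality gives $\mu$ |
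| General law | Three comparisons, passing through the lifting of $FT$ | One chain of inequalities |
| Law for (N) | Compositionality and the general result | Three lines |
| Law for (P) | Multifunctor liftings and an explicit map on couplings, whose marginals and costs are computed | The same three lines |
| Final coalgebra | Transfinite iteration and induction, cited from [BBKK14] | One supremum |

The saving is smallest for the general law, where Proposition 8 merges two short arguments of [BBKK15]. It is largest for the automata and the theory that supported them.

Closest to our two rules is the work of Bonchi, König and Petrişan [BKP18]. They describe the Wasserstein lifting as a predicate lifting followed by a direct image, a construction related to earlier work of Hofmann [Hof07]. In their terms, (Test) is the adjunction between direct image and reindexing, and (Bound) combines its unit with monotonicity. We therefore claim no novelty for the rules themselves. They lift distributive laws under a condition that ensures compositionality, which is the step that Proposition 11 avoids.

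D'Angelo et al. [DGK+24] lift laws for polynomial functors, including probabilistic automata, along the Kantorovich lifting. Their proof rests on a compositionality theorem for that lifting. Transferring it to Wasserstein liftings also requires a duality between the two constructions. Such a duality fails in general, and cases in which it holds are studied in [HPR24].

The other ideas we use are classical. Gluing and mixing of couplings come from optimal transport [Vil09], and gluing was extended to functors in [BBKK14]. The definition of $d_\Omega$ is the usual construction of a final structure along a topological functor [AHS90]; see [BKV19] for related results on final coalgebras. The algebra structure on $\Omega$ is obtained by the finality argument of [TP97, JSS15].

The two cases of Theorem 14 still rest on different properties, namely compositionality and the interchange of $\Phi$ with $\widetilde T$. It would be useful to have one easily checked condition that covers both.

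## P Proofs

### P.1 Two Rules for the Wasserstein Lifting

**Proof of Lemma 6.** For (Bound), let $z\in FZ$. Then $F\langle p,q\rangle(z)$ is a coupling of $Fp(z)$ and $Fq(z)$. By (1) and W1, the value of $\widetilde Fd$ on it is $\widetilde F(d(p,q))(z)\le\widetilde Fr(z)$.

The premise of (Test) says that $e(h(s),h(t))\le\widetilde Fd(\gamma)$ for every coupling $\gamma$ of $s,t$. Take the infimum over $\gamma$. ∎

**Proof of Proposition 7.** If $f\colon(X,d)\to(Y,e)$ is nonexpansive, apply (Bound) to $e(f\pi_1,f\pi_2)\le d$. Then (Test) shows that $Ff$ is nonexpansive.

Now let $d$ be a pseudometric. Applying (Bound) to $d(\mathrm{id},\mathrm{id})\le0$ shows that $d^{\downarrow F}$ vanishes on the diagonal, since $\widetilde F0=0$ by W3. Applying (Bound) to $d(\pi_2,\pi_1)\le d$ and taking the infimum over couplings gives $d^{\downarrow F}(t,s)\le d^{\downarrow F}(s,t)$, hence symmetry.

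For the triangle inequality, let $\gamma$ couple $s,t$ and let $\gamma'$ couple $t,u$. The set $X^3$ is the pullback of $\pi_2,\pi_1\colon X^2\to X$. So some $z\in F(X^3)$ satisfies $F\langle\pi_1,\pi_2\rangle(z)=\gamma$ and $F\langle\pi_2,\pi_3\rangle(z)=\gamma'$. The functions $d_{ij}=d(\pi_i,\pi_j)$ on $X^3$ satisfy $d_e(d_{13},d_{12})\le d_{23}$. By (Bound), W2 and W1,
$$d^{\downarrow F}(s,u)\le\widetilde Fd_{13}(z)\le\widetilde Fd_{12}(z)+\widetilde Fd_{23}(z)=\widetilde Fd(\gamma)+\widetilde Fd(\gamma').$$
Take the infimum over $\gamma$ and $\gamma'$. If one of the two pairs has no coupling, its distance is $\top$ and the triangle inequality is trivial. ∎

### P.2 Lifting of Monads and Distributive Laws

**Proof of Proposition 8.** Put $e=(d^{\downarrow H})^{\downarrow G}$. Two applications of (Bound) to $d(\pi_1,\pi_2)\le d$ give $e(GH\pi_1,GH\pi_2)\le\widetilde G(\widetilde Hd)$. By naturality of $\sigma$ and (1),
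$$e(\sigma\circ K\pi_1,\sigma\circ K\pi_2)=e(GH\pi_1,GH\pi_2)\circ\sigma\le\widetilde G(\widetilde Hd)\circ\sigma=ev_{GH}\circ\sigma\circ Kd\le\widetilde Kd.$$
Now apply (Test). ∎

**Proof of Corollary 9.** In Proposition 8, take $(K,G,H,\sigma)$ to be $(\mathrm{Id},T,\mathrm{Id},\eta)$, $(TT,T,\mathrm{Id},\mu)$ and $(TF,F,T,\lambda)$. In the last two cases, $d^{\downarrow K}$ is the iterated lifting by hypothesis.

Suppose that $ev_T\circ\eta=\mathrm{id}$. Fix $x\in X$ and let $f=d(x,-)$, so that $\widetilde Tf\circ\eta=f$ and $d_e(f\pi_1,f\pi_2)\le d$. Then W2 and W1 give $d_e(\widetilde T(f\pi_1),\widetilde T(f\pi_2))\le\widetilde Td$, so $\widetilde Tf$ is nonexpansive by (1) and (Test). Hence $d(x,y)=d_e(f(x),f(y))\le d^{\downarrow T}(\eta(x),\eta(y))$. ∎

**Proof of Proposition 11.** *The unit.* For both monads $ev_T\circ\eta=\mathrm{id}$, so Corollary 9.1, which concerns only $T$, applies.

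*The law.* On $FX\times FX$ put $r=d_e(o\pi_1,o\pi_2)$ and $r_a=d(n_a\pi_1,n_a\pi_2)$, so that $d^F=\Phi(r,(r_a)_a)$. Then
$$\begin{aligned}
(d^{\downarrow T})^F(\lambda\circ T\pi_1,\lambda\circ T\pi_2)
&=\Phi\Big(d_e\big(\widetilde T(o\pi_1),\widetilde T(o\pi_2)\big),\ \big(d^{\downarrow T}(T(n_a\pi_1),T(n_a\pi_2))\big)_a\Big)\\
&\le\Phi\big(\widetilde Tr,(\widetilde Tr_a)_a\big)\\
&=\widetilde T\big(\Phi(r,(r_a)_a)\big)=\widetilde T(d^F).
\end{aligned}$$
The first line is (3) and (4). The second uses W2 for the output and (Bound) for the successors. The third interchanges two maxima in (N) and two finite sums in (P). Now apply (Test) to the functor $T$ and the space $(FX,d^F)$.

*The multiplication.* Every element of $T(TX\times TX)$ has the form $\theta_i\,\eta(s_i,t_i)$, where $\theta_i$ denotes a finite union over $i$ in (N), and a finite convex combination with positive weights in (P). On numbers, read $\theta_i$ as the maximum or as the same convex combination. The map $\mu$ and all maps $Tg$ and $\widetilde Tf$ commute with $\theta_i$. So the premise of (Test) for $\mu$ reads
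$$d^{\downarrow T}(\theta_i\,s_i,\ \theta_i\,t_i)\le\theta_i\,d^{\downarrow T}(s_i,t_i). \tag{5}$$
If each $\gamma_i$ couples $s_i,t_i$, then $\theta_i\,\gamma_i$ couples $\theta_i\,s_i$ and $\theta_i\,t_i$. The left side of (5) is therefore at most $\theta_i\,\widetilde Td(\gamma_i)$. Since $\theta_i$ is monotone and continuous on numbers, taking the infimum over each $\gamma_i$ gives (5).

If some pair $s_i,t_i$ has no coupling, we are in (N), because distributions always have the product coupling. The right side of (5) is then $\top$. ∎

### P.3 Trace Metrics from the Final Coalgebra

**Proof of Proposition 13.** The zero pseudometric is sound, and a pointwise supremum of sound pseudometrics is a sound pseudometric. So $d_\Omega$ is sound.

Let $(Y,d,k)$ be an $\overline F$-coalgebra with behavior map $h$. Then $\kappa h=Fh\circ k$ is nonexpansive from $(Y,d)$ to $\overline F(\Omega,d_\Omega)$. This says that $\Psi(d_\Omega)$ is sound, so $\Psi(d_\Omega)\le d_\Omega$. Thus $\kappa$ is nonexpansive. Soundness of $d_\Omega$ now gives the existence part of finality, and uniqueness is inherited from $\mathbf{Set}$.

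If $e\le e'$, apply $\overline F$ to $\mathrm{id}\colon(\Omega,e')\to(\Omega,e)$ to get $\Psi(e)\le\Psi(e')$. If $\Psi(e)\le e$, then $(\Omega,e,\kappa)$ is an $\overline F$-coalgebra with behavior map $\mathrm{id}$, so $d_\Omega\le e$. Hence $d_\Omega$ is the least prefixed point of the monotone map $\Psi$, and therefore its least fixed point. ∎

**Proof of Theorem 14.** 1. The maps $\eta$, $\mu$ and $\lambda$ are nonexpansive by Corollary 9 or Proposition 11. All required equations hold because they hold in $\mathbf{Set}$.

2. We work in $\mathbf{PMet}$ and omit the bars. For a coalgebra $(Y,k)$ put $T(Y,k)=(TY,\lambda\circ Tk)$. By naturality of $\lambda$, the functor $T$ preserves coalgebra morphisms. By (2), $\eta_Y$ and $\mu_Y$ are coalgebra morphisms. An $\widehat F$-coalgebra is exactly a coalgebra $(Y,k)$ with an Eilenberg-Moore algebra $\beta\colon TY\to Y$ that is a coalgebra morphism $T(Y,k)\to(Y,k)$.

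Proposition 13 gives a coalgebra morphism $\alpha\colon T(\Omega,\kappa)\to(\Omega,\kappa)$. Let $(Y,k,\beta)$ be any $\widehat F$-coalgebra, with behavior map $h$. In each of the equations
$$\alpha\eta=\mathrm{id},\qquad\alpha\mu=\alpha\circ T\alpha,\qquad h\beta=\alpha\circ Th$$
the two sides are parallel coalgebra morphisms into $(\Omega,\kappa)$, so all three hold by finality. The first two make $(\Omega,\kappa,\alpha)$ an $\widehat F$-coalgebra. The third says that the unique coalgebra morphism $h$ is an algebra morphism. So this $\widehat F$-coalgebra is final.

3. The map $k$ is nonexpansive because $X$ is discrete. By its definition, $k^\sharp$ is the extension of $k$ to an algebra morphism from the free algebra $(TX,\mu)$ to $\widehat F(TX,\mu)$. It is thus an $\widehat F$-coalgebra, and item 2 applies. Finally, $td$ is the pullback of a pseudometric along a function, hence a pseudometric. ∎

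**Proof of Example 15.** Let $e$ be the claimed formula and $e_n$ its restriction to words of length less than $n$. Then $e_0=0$ and $e=\sup_n e_n$. Separating the empty word and sorting the other words by their first letter gives $\Psi(e_n)=e_{n+1}$. By induction, each $e_n$ is a pseudometric below $d_\Omega$, and hence so is $e$. The same splitting gives $\Psi(e)=e$, so $d_\Omega\le e$ by Proposition 13. ∎
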